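# A short proof that triangle switches connect cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Dyer and Greenhill proved that every triangle switch chain on the labelled cubic graphs of a given order is irreducible. We give a short, self-contained proof that works for every degree sequence of minimum degree at least 3. In two supplements we show that four triangle switches suffice to simulate any switch, which is optimal, and we simplify and sharpen their bounds on the long-run number of triangles.

## 1. Introduction

All graphs are simple and labelled. Suppose a graph contains a path $yxvwz$ on five vertices, and $xw$, $yz$ are non-edges. The *make move* on this path replaces the edges $xy,wz$ by $xw,yz$, creating the triangle $vxw$. A *break move* is the reverse of a make move. Both are called *triangle switches*.

The main theorem of Cooper, Dyer and Greenhill [1, Theorem 1] concerns Markov chains on the cubic graphs with vertex set $\{1,\dots,n\}$. It says that such a chain is irreducible if it gives every triangle switch positive probability. This is the cubic case of the following statement.

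**Theorem.** *Let two graphs on the same vertex set have the same degree at each vertex, and minimum degree at least 3. Then they are joined by a sequence of triangle switches.*

### Previous proofs

I know of three proofs, all due to Cooper, Dyer and Greenhill.

- For cubic graphs [1], three case analyses build a triangle, then a diamond, then a $K_4$ component. Further arguments move labels between components and deal with components of order 6.
- For $d$-regular graphs with $d\ge3$ [2], they build $K_{d+1}$ components. The leftover component is handled using Mahlmann and Schindelhauer's irreducibility theorem for the flip chain.
- The strongest previous result [3] is the Theorem as stated above. It is proved by specifying, case by case, a sequence of at most five triangle switches that simulates any given ordinary switch.

### What is new

The main contribution is the proof in Section 2. As in [3], we reduce to a single ordinary switch and temporarily plant a triangle near it. No novelty is claimed for these two ideas or for the two-move identities in Lemma 2; compare [2, 3].

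The simplification comes from using identity (1) below even when its factors are *not* triangle switches. It then moves a counterexample from one vertex to a neighbouring vertex. Consequently it is enough to plant a triangle at a neighbour of the switch, and one of two obvious make moves always does this. The proof needs no canonical form built from cliques, no relabelling, no separate treatment of small graphs and no outside results.

Two supplements follow. Neither is needed for the Theorem.

- Section 3 improves the bound of five in [3] to four, and shows that four is best possible.
- Section 4 gives a short proof of the other result of [1], on the number of triangles produced by their Chain II. It narrows their interval $[0.09n,\,0.63n]$ to $[0.13n,\,0.61n]$.

## 2. Proof of the Theorem

Let $a,b,c,d$ be distinct vertices such that $ab,cd$ are edges and $bc,da$ are non-edges. The *switch* $[abcd]$ is the operation
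$$[abcd]:\qquad\text{delete } ab,\ cd;\quad\text{insert } bc,\ da.$$
It preserves all degrees, and its reverse is a switch.

Picture the switch as a square with *corners* $a,b,c,d$, *sides* $ab,bc,cd,da$ and *diagonals* $ac,bd$. Since
$$[abcd]=[badc]=[cdab]=[dcba],$$
any corner may be named $a$. Write $A,B,C,D$ for the sets of non-corner neighbours of $a,b,c,d$, respectively.

An *apex* is a non-corner adjacent to both ends of some side. **A switch is a triangle switch exactly when it has an apex.** It is a make move if that side is inserted, and a break move if that side is deleted.

The first lemma is classical (see [5, Theorem 1.3.33]). We include the usual Havel–Hakimi argument for completeness.

**Lemma 1.** *Two graphs on the same vertex set with the same degrees are joined by a sequence of switches.*

*Proof.* Fix a vertex $v$ and a set $S$ of $\deg v$ other vertices of largest degrees. If $N(v)\ne S$, take $s\in S\setminus N(v)$ and $t\in N(v)\setminus S$. We have $\deg s\ge\deg t$, and $v$ is adjacent to $t$ but not to $s$. Hence some $u\notin\{s,t\}$ is adjacent to $s$ but not to $t$. The switch $[vtus]$ increases $|N(v)\cap S|$. So we can reach $N(v)=S$ in both graphs. Now delete $v$ and use induction. ∎

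From now on all graphs have minimum degree at least 3. Call a switch on a given graph *bad* if its effect cannot be achieved by a sequence of triangle switches. By Lemma 1, it suffices to show that no switch is bad.

Our main tool is the following identity. For any $x\in A\setminus C$,
$$[abcd]\quad=\quad[axcd]\ \text{ followed by }\ [abcx].\tag{1}$$

**Lemma 2.** *Two triangle switches achieve $[abcd]$ if either of the following holds.*

*(i) $A\cap C\neq\emptyset$, and the diagonals are both edges or both non-edges.*

*(ii) There is an $x\in A\setminus C$, and either $bd$ is an edge or $x$ has a neighbour in $A\cup C$.*

*Proof.* (i) If the diagonals are non-edges, perform $[abdc]$ and then $[acbd]$. If they are edges, use the opposite order. Both switches have $ac$ as a side, so any vertex of $A\cap C$ is an apex of both.

(ii) Use (1). If $bd$ is an edge, then $b$ is an apex of the first switch and $d$ is an apex of the second. A neighbour of $x$ in $A\cup C$ is an apex of both, since both have $ax$ and $cx$ as sides. ∎

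**Lemma 3.** *If a diagonal of $[abcd]$ is an edge, then at most four triangle switches achieve $[abcd]$.*

*Proof.* Name the corners so that $bd$ is an edge. We may assume that there is no apex, and that Lemma 2 does not apply under any naming of the corners. Then $A=C$ by Lemma 2(ii). This set is non-empty because $\deg a\ge3$, so $ac$ is a non-edge by Lemma 2(i). Hence $A=C$ contains two distinct vertices $x,w$.

As there is no apex, $x$ is adjacent to neither $b$ nor $d$. So $[abcd]$ is achieved by the sequence
$$[axbd],\quad[abdc],\quad[acbx].$$
The last two switches have $ac$ as a side, and hence $w$ as an apex.

For the first switch, take a neighbour $u\notin\{a,c\}$ of $x$. If $u$ is adjacent to both $b$ and $d$, it is an apex of $[axbd]$. Otherwise, by the symmetry $[abcd]=[cdab]$, we may assume that $u$ is not adjacent to $d$. Then Lemma 2(ii) applies to $[axbd]=[xadb]$, because $u$ is adjacent to $x$ but not to $d$, and the diagonal $ab$ is an edge. ∎

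**Lemma 4.** *If $[abcd]$ is a bad switch on $G$, then $A,B,C,D$ are pairwise disjoint, and no corner and no vertex of $A$ lies in a triangle of $G$.*

*Proof.* Both diagonals are non-edges by Lemma 3. Disjointness follows from Lemma 2(i) and the absence of an apex.

The set $N(a)=A\cup\{b\}$ spans no edge, by Lemma 2(ii) and because $A\cap B=\emptyset$. Thus no corner of any bad switch lies in a triangle.

Suppose $x\in A$ lies in a triangle. This triangle avoids $a$ and $c$, so neither switch in (1) disturbs it. At least one of those two switches is bad, and $x$ is a corner of both. This contradicts the previous paragraph. ∎

**Proof of the Theorem.** Suppose a bad switch $[abcd]$ takes $G$ to $G'$. Since $ac$ is a non-edge, there are distinct $x,y\in A$.

By Lemma 4, the only corner adjacent to $x$ is $a$. So $x$ has two non-corner neighbours $x_1,x_2$, and likewise $y$ has two non-corner neighbours $y_1,y_2$. These two pairs may overlap, but we can number them so that $x_1\ne y_1$ and $x_2\ne y_2$. By Lemma 4 again, $xy$, $x_1x_2$ and $y_1y_2$ are non-edges.

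- If $x_iy_i$ is a non-edge for some $i$, let $\tau$ be the make move on the path $x_i\,x\,a\,y\,y_i$.
- Otherwise, let $\tau$ be the make move on the path $y_1\,x_1\,x\,x_2\,y_2$. Here $y_1\ne x_2$ and $y_2\ne x_1$, because $x_1x_2$ is a non-edge.

In either case the path contains at most one corner, so $\tau$ is also a make move on $G'$. Since $\tau$ changes only pairs of non-corners, $[abcd]$ takes $\tau G$ to $\tau G'$. This switch is again bad, as otherwise triangle switches would lead from $G$ through $\tau G$ and $\tau G'$ to $G'$. But in $\tau G$ the vertex $x\in A$ lies in a triangle, contradicting Lemma 4. ∎

## 3. Supplement: four moves suffice, and may be needed

**Proposition 5.** *In a graph of minimum degree at least 3, every switch is achieved by at most four triangle switches. Some switches in cubic graphs require four.*

*Proof of the upper bound.* By Lemma 3, we may assume that both diagonals of $[abcd]$ are non-edges. We may also assume that there is no apex and that Lemma 2 does not apply under any naming. Then $A,B,C,D$ are pairwise disjoint, and no vertex of $A$ has a neighbour in $A\cup C$.

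Take distinct $x,y\in A$ and a neighbour $z\neq a$ of $y$. Put $P=N(x)\setminus\{a,z\}$. Neither $z$ nor any vertex of $P$ is a corner.

Suppose some $p\in P$ is not adjacent to $z$. Perform the make move on $p\,x\,a\,y\,z$, apply Lemma 2(ii), and undo the make move. This takes four moves.

Otherwise all of $P$ is adjacent to $z$. Fix $p\in P$, which is adjacent to neither $a$ nor $c$. Since $B\cap D=\emptyset$, at least one of $bz,dz$ is a non-edge. Passing to the reverse switch $[adcb]$ if necessary, we may assume that $bz$ is a non-edge.

If $xz$ is an edge, use
$$[abzp],\quad[apcd],\quad[bzpc],$$
each of which has apex $x$. If $xz$ is a non-edge, then $P$ contains a second vertex $q$. Use
$$[abzp],\quad[axcd],\quad[bzxc],\quad[apzx],$$
which have apexes $x,p,q,q$, respectively.

*Proof of the lower bound.* Let $G$ consist of two disjoint copies of a cubic graph of girth at least 7, such as the McGee graph. Call an edge *crossing* if it joins the two vertex sets. Obtain $G'$ by a switch that deletes one edge from each copy. Both $G$ and $G'$ are triangle-free.

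Suppose triangle switches give a sequence $G=G_0,\dots,G_k=G'$ with $k\le3$. Then $G_1$ arises from $G$ by a make move. It has no crossing edge and, by the girth assumption, exactly one triangle.

Similarly, $G_{k-1}$ arises from $G'$ by a make move, so it has a triangle. It also has a crossing edge, since the only switch on $G'$ that leaves no crossing edge returns to $G$.

Hence $k=3$, and the move from $G_1$ to $G_2$ inserts two disjoint crossing edges. This move creates no triangle, so it must destroy the only triangle of $G_1$. Then $G_2$ is triangle-free, a contradiction. ∎

## 4. Supplement: the number of triangles

One step of Chain II of [1], on cubic graphs of order $n$, is as follows. Choose a uniform vertex $v$, and let $\Delta_v$ be the number of triangles containing it.

- With probability $\Delta_v/3$, *attempt a break*. Choose a uniform oriented triangle $vxw$ at $v$ and a uniform oriented edge $yz$. Replace $xw,yz$ by $xy,wz$ if this is a valid break move.
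- Otherwise, *attempt a make*. Perform a uniform make move whose path has middle vertex $v$, staying put if there is none.

**Proposition 6.** *There is a constant $K$ such that, for every starting graph and every $t\ge Kn$, the number of triangles after $t$ steps lies in $[0.13n,\,0.61n]$ with probability $1-e^{-\Omega(n)}$, uniformly in $t$. In particular, the expected fraction of exceptional steps in any time interval after $Kn$ is $e^{-\Omega(n)}$.*

*Proof.* As in [1], we estimate the expected one-step change $\mu$ in the number of triangles. Suppose there are currently $sn$ triangles. A break is attempted with probability $s$, and a uniform edge lies in $2s$ triangles on average. Every edge lies in at most two triangles, so a step changes the count by at most 4. We claim that
$$1-7s-2s^2\ \le\ \mu\ \le\ 5-7s-2s^2+O(1/n).\tag{2}$$

*Lower bound.* Let $r(v)$ be the number of triangles containing a neighbour of $v$. Each triangle is counted by at most six vertices, so $r$ has average at most $6s$.

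If $r(v)=0$, there is a make move at $v$. To see this, let $P_1,P_2,P_3$ be the neighbourhoods of the three neighbours of $v$, with $v$ removed. If there were no make move, any two vertices taken from different $P_i$ would be equal or adjacent. A vertex in two of the sets would then give a triangle through a neighbour of $v$. So the sets would be disjoint, and each vertex of $P_1$ would have four neighbours, which is impossible.

A make move at $v$ creates a triangle and destroys at most $r(v)$. So an attempted make changes the count by at least $1-r(v)$, even when no move is available. An attempted break destroys at most $r(v)$ triangles besides those on $yz$. Thus $\mu\ge(1-s)-6s-2s^2$.

*Upper bound.* Makes contribute at most $4(1-s)$. In an attempted break, with probability $1-O(1/n)$ both $y$ and $z$ are at distance at least 4 from $v$. The move is then valid, creates no triangle, and destroys all triangles on $xw$ and on $yz$.

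Let $\kappa$ be the fraction of vertices in $K_4$ components. Such a vertex always attempts a break, and its edge $xw$ lies in two triangles. Therefore
$$\mu\le4(1-s)-(s+\kappa)-2s^2+O(1/n).$$
Outside the $K_4$ components, the triangles form vertex-disjoint single triangles and diamonds (copies of $K_4$ minus an edge). Hence $s\le\kappa+(1-\kappa)/2$, that is, $\kappa\ge2s-1$. This proves (2).

*Concentration.* We use the standard exponential moment argument (compare [4]). Let $X_t$ be the number of triangles at time $t$, and let $n$ be large. By (2), $\mu\le-\varepsilon$ whenever $s\ge0.609$, where $\varepsilon=0.004$. Put
$$\theta=\varepsilon/32,\qquad \rho=1-\theta\varepsilon+16\theta^2<1,\qquad Z_t=e^{\theta(X_t-0.609n)}.$$
Use $e^u\le1+u+u^2$ for $|u|\le1$, and treat the cases $Z_t\ge1$ and $Z_t<1$ separately. This gives $\mathbb E Z_{t+1}\le\rho\,\mathbb E Z_t+e^{4\theta}$. Hence, for a suitable constant $K$ and all $t\ge Kn$,
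$$\mathbb E Z_t\le\rho^te^{\theta n}+\frac{e^{4\theta}}{1-\rho}=O(1).$$
Markov's inequality gives $\Pr(X_t>0.61n)\le e^{-\Omega(n)}$.

By (2), we also have $\mu\ge\varepsilon$ whenever $s\le0.135$. The same argument applied to $e^{\theta(0.135n-X_t)}$ gives $\Pr(X_t<0.13n)\le e^{-\Omega(n)}$. ∎
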